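\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prime gaps at a fixed level of distribution]{Limit points of normalized prime gaps at a fixed level of distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s conjectured that every non-negative real number is a limit point of $(p_{n+1}-p_n)/\log p_n$. We ask how much of this follows from a fixed level of distribution $\theta<1$. Assuming a form of the generalized Elliott--Halberstam hypothesis at level $\theta$, we show that the limit points fill a proportion $1-O((1-\theta)^{1/5})$ of every interval $[0,T]$. In the other direction, for every $\theta<1$ we construct unconditionally a model of the integers which satisfies the sieve estimates of level $\theta$, but in which the normalized prime gaps avoid an open set of positive density around any prescribed positive number. Thus the proportion accessible to the sieve tends to $1$ with $\theta$ and never reaches it. The conjecture itself remains open.
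\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $p_n$ be the $n$th prime, and let $\LL$ be the set of limit points of the sequence $(p_{n+1}-p_n)/\log p_n$. These quotients are expected to be exponentially distributed, and Erd\H{o}s \cite{Erdos} conjectured the weaker statement $\LL=[0,\infty]$. The only individual points known to lie in $\LL$ are $\infty$ (Westzynthius \cite{West}) and $0$ (Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}), although Pintz \cite{Pintz2} proved that $[0,c]\subseteq\LL$ for an ineffective $c>0$.

More is known about the size of $\LL$. Using the sieve of Maynard \cite{May} and Tao, Banks, Freiberg and Maynard \cite{BFM} showed that $\LL$ has lower density at least $1/8$, and Pintz \cite{Pintz} raised this to $1/4$. Merikoski \cite{Mer} proved that $\meas(\LL\cap[0,T])\geq T/3$ for all $T$, and that the gaps in $\LL$ are bounded by an ineffective constant. Lau \cite{Lau} reports a formalized proof, maintained by Lin, of the density $25/74$.

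There are two conditional results. Benatar \cite{Ben} obtained the density $2/3$ from a modified Elliott--Halberstam hypothesis at a level $\theta>2/3$. Lau \cite{Lau}, adapting the weights of \cite{OpenAI}, deduced the full conjecture from the Elliott--Halberstam hypothesis at all levels $\theta<1$. He points out in \cite[Section 4.1]{Lau} that the errors in his argument do not tend to zero when $\theta$ is fixed.

This leaves open whether some fixed level, perhaps even the level $1/2$ of the Bombieri--Vinogradov Theorem, could give the whole conjecture through a better sieve argument. We show that a fixed level gives nearly all of it, but that no sieve argument at a fixed level gives all of it. We do not prove the conjecture, and we do not improve the unconditional density.

For a smooth compactly supported $F:[0,\infty)\to\R$, let $S(F)$ be the supremum of its support and put
\[
\lambda_F(m):=\sum_{d\mid m}\mu(d)F\Big(\frac{\log d}{\log N}\Big).
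\]
We denote by $\mathrm{EH}^*(\theta)$ the following hypothesis. There is an $\epsilon_0>0$ such that, if $f=1_\PP$ or $f=\lambda_F\lambda_G$ with $S(F)+S(G)<1$, then for every $A>0$
\begin{equation}\label{EH}
\sum_{\substack{q\leq N^\theta\\ q_0\mid q}}\max_{(a,q)=1}\bigg|\sum_{\substack{m\sim N\\ m\equiv a\,(q)}}f(m)-\frac1{\phi(q)}\sum_{\substack{m\sim N\\(m,q)=1}}f(m)\bigg|\ll\frac{N}{q_0\log^AN},
\end{equation}
uniformly for square-free $q_0\leq N^{\epsilon_0}$ with $P^+(q_0)\leq\log N$. The implied constant may depend on $\theta,A,F,G$. For $q_0=1$ this follows from the generalized Elliott--Halberstam hypothesis of \cite{Polymath}, and the uniformity in $q_0$ is of the kind used in \cite[Theorem 4.2]{BFM}. Compared with \cite{Lau}, we thus assume more uniformity and treat more functions, but only at one level.

\begin{theorem}\label{cycle}
There is an absolute constant $c_0>0$ with the following property. Let $r\geq3$ be odd, and assume $\mathrm{EH}^*(\theta)$ for some $\theta$ with $0<1-\theta\leq c_0r^{-5}$. Then for any real numbers $\beta_1,\dots,\beta_r$, with $\beta_{r+1}=\beta_1$, we have
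\[
\LL\cap\{|\beta_{s+1}-\beta_s|:\ 1\leq s\leq r\}\neq\emptyset.
\]
\end{theorem}

\begin{cor}\label{measure}
There is an absolute constant $C$ such that $\mathrm{EH}^*(\theta)$ implies
\[
\meas(\LL\cap[0,T])\geq\big(1-C(1-\theta)^{1/5}\big)T\qquad\text{for all }T>0.
\]
\end{cor}

To state the result in the other direction we need a model of the integers. Let $N$ run over the powers of $2$ and put $w:=\exp(\sqrt{\log N})$. For $n\sim N$ let $s(n)$ be the largest divisor of $n$ composed of primes $p\leq w$. A \emph{relabelling} is a random sequence $(n^*)$ such that $n^*\sim N$ and $s(n^*)=s(n)$ whenever $n\sim N$. We think of the position $n$ as carrying the factorization of $n^*$. Its size and its small prime factors are the true ones.

Consider the usual setting of the sieve. We are given distinct integers $h_1,\dots,h_K\in[0,\log^2N]$, a modulus $W$ with $P^+(W)\leq w$, and an integer $b$, such that
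\begin{equation}\label{setting}
p\mid\prod_{i<j}(h_j-h_i)\ \Longrightarrow\ p\mid W,\qquad\qquad\Big(\prod_i(b+h_i),W\Big)=1.
\end{equation}
For $m\sim N$ and $\mathbf d=(d_2,\dots,d_K)$, let $\mathcal S(m,\mathbf d)$ be the number of $n\sim N$ with
\[
n\equiv b\ (W),\qquad(n+h_1)^*=m,\qquad d_i\mid(n+h_i)^*\quad(2\leq i\leq K).
\]
Put $g(m,\mathbf d):=1/\phi(Wd_2\cdots d_K)$ if $m,W,d_2,\dots,d_K$ are pairwise coprime, and $g(m,\mathbf d):=0$ otherwise. When $n^*=n$, the sum $\sum_mf(m)(\mathcal S-g)(m,\mathbf d)$ is, apart from end effects, the remainder which is estimated in \eqref{EH}.

\begin{theorem}\label{model}
For every $\theta<1$ there are $\eta,\gamma>0$ such that for every $t>0$ there is a relabelling with the following properties.
\begin{enumerate}
\item[(i)] For all fixed $K\geq 2$ and $A>0$, uniformly in the setting \eqref{setting} with $W\leq N^\gamma$,
\[
\sum_{d_2,\dots,d_K\leq N^\theta}\ \sum_{m\sim N}\tau(md_2\cdots d_K)^A\,\big|\Ex\,\mathcal S(m,\mathbf d)-g(m,\mathbf d)\big|\ll\frac N{W\log^AN}.
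\]
\item[(ii)] In every realization, no point of
\[
\bigcup_{k\geq1\ \mathrm{odd}}\big((k-\eta)t,(k+\eta)t\big)
\]
is a limit of quotients $(n_2-n_1)/\log n_1$ with $n_1\to\infty$ and $n_1^*,n_2^*$ both prime.
\end{enumerate}
\end{theorem}

Part (i) gives the expected main term for any sum in which one coordinate carries an arbitrary divisor-bounded function and each of the others carries a divisor sum of level $N^\theta$. A sieve argument bounds the weighted indicator of the desired event from below by a combination of such expressions, and then shows that the total main term is positive. Any such argument applies equally to the relabelled integers. This covers the method of \cite{BFM}, Chen's sieve with switching as in \cite{Mer}, and our proof of Theorem \ref{cycle}.

In this sense, no level $\theta<1$ allows the sieve to show that $\LL$ has density $1$, or that any specified $t>0$ belongs to $\LL$. By taking $t$ small or large, we see that it also cannot supply a value for the ineffective constants of \cite{Pintz2} and \cite{Mer}.

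\begin{remark}
This obstruction is not the classical parity problem. Parity lets the primes have twice their usual density on half of the positions. That is just too little to avoid a whole interval of differences, in agreement with Lau's theorem. For $\theta<1$ we show that the factor $2$ can be exceeded.
\end{remark}

\subsection{Proof of Corollary \ref{measure}}
Let $r$ be the largest odd integer not exceeding $(c_0/(1-\theta))^{1/5}$. If $r<3$, the corollary is trivial for large $C$. Otherwise it follows from Theorem \ref{cycle} and the next proposition.

\begin{prop}
Let $r\geq3$ be odd. Let $\BB\subseteq[0,\infty)$ be a closed set which contains the length of some step of every closed walk of $r$ steps in $\R$. Then $\meas([0,T]\setminus\BB)\leq4T/r$ for all $T>0$.
\end{prop}

\begin{proof}
Suppose that the open set $U:=(0,T)\setminus\BB$ has measure $\sigma T>0$, and put $h:=\lfloor2/\sigma\rfloor+1$. Pick $t\in U$ with $t>\frac h{h+1}\sup U$. Then $U\subseteq(0,2t)$, so the image $\mathcal A$ of $U+t$ in $\R/2t\Z$ has normalized measure at least $\sigma/2$.

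By Kneser's inequality \cite{Kneser}, the $(h-1)$-fold sumset of $\mathcal A$ has measure at least $\min\{1,(h-1)\sigma/2\}$. Since $h\sigma/2>1$, this sumset meets $t-\mathcal A$. Hence there are $u_1,\dots,u_h\in U$ and an integer $m$ such that
\[
u_1+\dots+u_h=mt,\qquad m+h\text{ is odd}.
\]
By the choice of $t$ we have $1\leq m\leq h$. This gives a closed walk with an odd number $m+h\leq2h-1$ of steps, all with lengths in $U$.

A closed walk can be lengthened by two steps by retracing a step. The assumption therefore forces $r+2\leq2h-1\leq4/\sigma+1$, so that $\sigma\leq4/r$.
\end{proof}

\subsection{Outline of the proofs}
For Theorem \ref{cycle} we follow \cite{BFM} in placing a block of shifts near each point $\beta_s\log N$ and making all other shifts composite. In \cite{BFM,Mer,Pintz} the weights make the expected number of primes in each block large. That does not suit a cycle, whose steps pass over other blocks. We make this expectation a small number $\alpha$ instead, so that primes in two given blocks are usually consecutive.

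We then subtract from the primes a truncated divisor sum, as in Goldston's form \cite{Gol} of the method of Bombieri and Davenport \cite{BD}. This attaches to the $s$th block a vector $V_s$ of squared norm at most $\alpha^2+O((1-\theta)\alpha)$. If $|\beta_{s+1}-\beta_s|\notin\LL$, then $V_{s+1}$ is close to $-V_s$, and this cannot hold all the way around an odd cycle. Signs alternating along an odd cycle also drive the proof in \cite{Lau}, where they are obtained from the parity of rough numbers.

For Theorem \ref{model} we construct a function $\psi$ of negligible mean on the multiples of each $d\leq N^\theta$, which equals $1$ at primes and has absolute value at most $1-\eta_0$ at composite numbers. It is a perturbation of Selberg's parity example, in the spirit of the constructions of Ford \cite{Ford} and of Ford and Maynard \cite{FM}. We then draw $n^*$ with a density proportional to $1+\xi(n)\psi$, where $\xi$ is a randomly shifted wave of mean zero and wavelength about $2t\log n$. Divisor sums do not detect $\psi$, and a single unrestricted coordinate detects only the mean of $\xi$.

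\subsection{Notations}
We write $L:=\log N$, and $n\sim N$ means $N<n\leq2N$. The symbol $o(1)$ refers to $N\to\infty$ with the other parameters fixed. The letter $p$ denotes a prime, and $1_\PP$ is the indicator function of the primes. The least and greatest prime factors of $n$ are $P^-(n)$ and $P^+(n)$, with $P^-(1)=\infty$ and $P^+(1)=1$. We use $\tau$ and $\tau_k$ for the divisor functions and $\meas$ for Lebesgue measure.

\section{The Maynard--Tao sieve with few primes}\label{sievesec}

In Sections \ref{sievesec}--\ref{cyclesec} we assume $\mathrm{EH}^*(\theta)$ and set
\[
\kappa:=1-\theta\leq\frac1{100},\qquad\delta:=\frac\kappa4,\qquad W:=\prod_{p\leq\epsilon L}p,\qquad B:=\frac{\phi(W)}WL,
\]
where $0<\epsilon<\min\{\delta,\epsilon_0\}$ is fixed. Thus $W=N^{\epsilon+o(1)}$. The number $K$ is fixed, and $h_1,\dots,h_K,b$ satisfy \eqref{setting}. For a function $X$ of $n$ we write
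\[
\av X:=\frac{WB^K}N\sum_{\substack{n\sim N\\ n\equiv b\,(W)}}X(n).
\]

The following lemma is the analogue of \cite[Theorems 3.5 and 3.6]{Polymath} for our larger $W$.

\begin{lemma}\label{asymp}
Let $F_i,G_i$ be fixed smooth compactly supported functions, and put
\[
\nu_i(n):=\lambda_{F_i}(n+h_i)\lambda_{G_i}(n+h_i),\quad\sigma_i:=S(F_i)+S(G_i),\quad c_i:=\int_0^\infty F_i'G_i'.
\]
Suppose that $\sum_{i\neq j}\sigma_i\leq\theta-\delta$ for some $j$. Then
\begin{equation}\label{as1}
\Big\langle1_\PP(n+h_j)\prod_{i\neq j}\nu_i\Big\rangle=\prod_{i\neq j}c_i+o(1).
\end{equation}
If also $\sigma_j<1$, then
\begin{equation}\label{as2}
\Big\langle\prod_i\nu_i\Big\rangle=\prod_ic_i+o(1).
\end{equation}
When $\sum_i\sigma_i\leq1/2$, the estimate \eqref{as2} is uniform over families of functions whose derivatives of each order are uniformly bounded.
\end{lemma}

\begin{proof}
For any set $I$ of indices we have
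\begin{equation}\label{euler}
\sideset{}{'}\sum\prod_{i\in I}\frac{\mu(d_i)\mu(d_i')}{[d_i,d_i']}F_i\Big(\frac{\log d_i}L\Big)G_i\Big(\frac{\log d_i'}L\Big)=\Big(\prod_{i\in I}c_i+o(1)\Big)B^{-|I|},
\end{equation}
where the sum is restricted so that $W$ and the $[d_i,d_i']$ are pairwise coprime. This is \cite[Lemma 4.1]{Polymath}; see \cite[Lemma 4.5]{BFM} for $W$ of the present size. Any of the denominators may be replaced by $\phi([d_i,d_i'])$, since this changes the Euler factors in the proof by $1+O(p^{-2})$ for $p>\epsilon L$. The error depends only on the supports and on bounds for the derivatives.

If $\sum_i\sigma_i\leq1/2$, we expand all the divisor sums, count each residue class with an error $O(1)$, and apply \eqref{euler}. This proves the last assertion.

In general, let $f=1_\PP$ or $f=\lambda_{F_j}\lambda_{G_j}$. Replacing the condition $n\sim N$ by $m:=n+h_j\sim N$ changes the sum by $N^{o(1)}$. Expand $\nu_i$ for $i\neq j$. By \eqref{setting}, only terms with $W$ and the $[d_i,d_i']$ pairwise coprime occur. Each such term restricts $m$ to a reduced class modulo
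\[
q=W\prod_{i\neq j}[d_i,d_i']\leq N^\theta,
\]
and each $q$ arises at most $\tau_{3K}(q/W)$ times. By Shiu's bound \cite{Shiu}, the summand in \eqref{EH} is $\ll NL^{O(1)}/q$. Hence Cauchy--Schwarz and \eqref{EH} allow us to replace the sum over $m$ by
\[
\frac1{\phi(q)}\sum_{\substack{m\sim N\\(m,q)=1}}f(m),
\]
with a total error $O_A(N/(WL^A))$.

For $f=1_\PP$, the Prime Number Theorem and \eqref{euler} now give \eqref{as1}. In the other case we expand $f$ and use
\[
\frac1{\phi(q)}\sum_{\substack{m\sim N,\ e\mid m\\(m,q)=1}}1=1_{(e,q)=1}\frac N{qe}+O\Big(\frac{\tau(q)}{\phi(q)}\Big).
\]
The errors add up to $O(N^{\sigma_j+o(1)}/W)$, and \eqref{euler} gives \eqref{as2}.
\end{proof}

Our weight will be $\Phi(n)^2$, where $\Phi$ is a finite real linear combination
\begin{equation}\label{Phi}
\Phi(n)=\sum_a\gamma_a\prod_{i=1}^K\lambda_{F_{i,a}}(n+h_i),\qquad\sum_{i=1}^KS(F_{i,a})\leq\delta\quad\text{for all }a.
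\end{equation}
For a set $T$ of indices, let $\Phi_T$ be obtained from $\Phi$ by replacing $\lambda_{F_{i,a}}(n+h_i)$ with $F_{i,a}(0)$ for each $i\in T$. This replacement has no effect when $n+h_i$ is prime. Put $F(t_1,\dots,t_K):=\sum_a\gamma_a\prod_i(-F_{i,a}'(t_i))$ and
\begin{align*}
I_T&:=\int\Big(\int F\prod_{i\in T}dt_i\Big)^2\prod_{i\notin T}dt_i\\
&\phantom{:}=\sum_{a,a'}\gamma_a\gamma_{a'}\prod_{i\in T}F_{i,a}(0)F_{i,a'}(0)\prod_{i\notin T}\int_0^\infty F_{i,a}'F_{i,a'}'.
\end{align*}
We omit the braces in subscripts, writing $\Phi_i$, $I_{ij}$ and so on.

\begin{lemma}\label{weights}
Fix $r\geq3$ and $\alpha>0$. If $k$ is large enough and $K=rk$, then there is a choice of \eqref{Phi} such that
\[
\big|I_T-(\alpha/k)^{|T|}\big|\leq\kappa(\alpha/k)^{|T|}\qquad\text{whenever }|T|\leq3.
\]
\end{lemma}

\begin{proof}
As in \cite{May} we use a truncated product. Let $v:=\delta/10$, and let $y(t)$ be the positive multiple of $t^{-1}1_{[u,v]}(t)$ with $\int y^2=1$. Since $\int y\to0$ as $u\to0$, we can choose $u=u(k)\to0$ so that $(\int y)^2=\alpha/k$. Then
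\[
K\int ty(t)^2\,dt=\frac{r\alpha}{\log(v/u)}\to0\qquad(k\to\infty).
\]
Let $F_0$ be the restriction of $\prod_iy(t_i)$ to $\sum_it_i\leq\delta/2$. If $|T|\leq3$ and $\sum_{i\notin T}t_i\leq\delta/5$, this restriction does not affect the integration over $t_i$, $i\in T$. By Markov's inequality, the condition $\sum_{i\notin T}t_i\leq\delta/5$ has probability tending to $1$ under $\prod_{i\notin T}y(t_i)^2dt_i$. Hence for large $k$ the function $F_0$ satisfies the required bounds with $\kappa/2$ in place of $\kappa$.

Fix such a $k$. We approximate $F_0$ in $L^2$ by a finite sum $\sum_a\gamma_a\prod_if_{i,a}(t_i)$, where the $f_{i,a}$ are smooth and each product is supported in a cube of side $\delta/(2K)$ meeting the support of $F_0$. The forms $I_T$ are continuous on $L^2([0,\delta]^K)$, so we may take $F_{i,a}(t)=\int_t^\infty f_{i,a}$.
\end{proof}

\section{Subtracting a divisor sum from the primes}

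In this section and the next, the implied constants are absolute, except in terms which are $o(1)$. Fix a smooth function $\chi$ which vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. For real $t$ define
\[
G(t):=(1-t)\chi\Big(\frac{1-t}\kappa\Big),\qquad\Psi(t):=1-t-G(t).
\]
Then $G(t)=0$ for $t\geq1-2\kappa$, and $\Psi(t)=0$ for $t\leq1-3\kappa$. Moreover $\Psi'\ll1$ and $\Psi''\ll1/\kappa$. We set
\[
P_i:=1_\PP(n+h_i),\qquad D_i:=\lambda_G(n+h_i),\qquad v_i:=(P_i-D_i)\Phi_i.
\]

\begin{lemma}\label{offdiag}
For distinct indices $i,j,\ell$ we have
\begin{align}
\av{v_iv_j}&=\av{P_iP_j\Phi^2}-I_{ij}+o(1),\label{vv}\\
\av{P_iP_j\Phi^2}&\leq(2+O(\kappa))I_{ij}+o(1),\label{pair}\\
\av{P_iP_jP_\ell\Phi^2}&\leq36I_{ij\ell}+o(1).\label{triple}
\end{align}
\end{lemma}

\begin{proof}
Expanding the product gives
\[
v_iv_j=P_iP_j\Phi^2-P_iD_j\Phi_i\Phi_{ij}-P_jD_i\Phi_j\Phi_{ij}+D_iD_j\Phi_i\Phi_j.
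\]
We apply \eqref{as1} to the two middle terms and \eqref{as2} to the last. The support conditions hold because $S(G)+2\delta\leq\theta-2\delta$. In these terms each factor $\lambda_G$ shares its coordinate with exactly one factor $\lambda_{F_{\cdot,a}}$. Since $G'=-1$ on $[0,\delta]$, we have
\[
\int_0^\infty G'F_{\cdot,a}'=F_{\cdot,a}(0).
\]
Each of the three averages is therefore $I_{ij}+o(1)$, which proves \eqref{vv}.

For \eqref{pair}, choose a smooth $G_2$ with $G_2(0)=1$, $S(G_2)\leq1/2-\kappa$ and $\int(G_2')^2\leq2+O(\kappa)$. Then apply \eqref{as1} to the right-hand side of
\[
P_iP_j\Phi^2\leq P_i\lambda_{G_2}(n+h_j)^2\Phi_{ij}^2.
\]
For \eqref{triple} we majorize both $P_j$ and $P_\ell$ in this way, using a function $G_3$ with $G_3(0)=1$, $S(G_3)\leq1/5$ and $\int(G_3')^2\leq6$.
\end{proof}

\begin{lemma}\label{diag}
We have $\av{v_i^2}\ll\kappa I_i+o(1)$.
\end{lemma}

\begin{proof}
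Write $m=n+h_i$. The difference $1_\PP(m)-\Lambda(m)/L$ is $O(1/L)$ at primes, and is otherwise supported on proper prime powers. It therefore suffices to bound $\av{R(m)^2\Phi_i^2}$, where
\[
R(m):=\frac{\Lambda(m)}L-\lambda_G(m)=\sum_{d\mid m}\mu(d)\Psi\Big(\frac{\log d}L\Big).
\]
Let $m_0=N^x$ be the largest square-free divisor of $m$. Replacing $d$ by $m_0/d$ gives
\[
R(m)=\mu(m_0)\lambda_{\Psi(x-\cdot)}(m).
\]

If $x<1-\kappa$, then $m$ has a square divisor exceeding $N^\kappa$. There are $O(N^{1-\kappa/2})$ such $m$, and they contribute at most $N^{\epsilon-\kappa/2+o(1)}=o(1)$.

For the other $m$ we have $|x-1|\leq\kappa$. Integrating the derivative in $x$ and using Cauchy--Schwarz, we get
\[
R(m)^2\leq2\lambda_{\Psi(1-\cdot)}(m)^2+2\kappa\int_{1-\kappa}^{1+\kappa}\lambda_{\Psi'(z-\cdot)}(m)^2\,dz.
\]
As functions on $[0,\infty)$, both $\Psi(1-\cdot)$ and $\Psi'(z-\cdot)$ are supported in $[0,4\kappa]$. The squares of their derivatives have integrals $O(\kappa)$ and $O(1/\kappa)$, respectively. The lemma follows from the uniform case of \eqref{as2}.
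\end{proof}

\section{Proof of Theorem \ref{cycle}}\label{cyclesec}

We need the Erd\H{o}s--Rankin construction of \cite[Lemma 5.2]{BFM}. With the parameters chosen as in \cite[Section 5]{Mer} and with no excluded primes, it gives the following.

\begin{lemma}\label{ER}
Fix $\epsilon>0$ and real numbers $x_1,\dots,x_K\geq0$, and let $W=\prod_{p\leq\epsilon L}p$. For all large $N$ there are distinct integers $h_i=(x_i+\epsilon+o(1))L$ and an integer $b$ which satisfy \eqref{setting}, and such that $(b+h,W)>1$ for every other integer $h$ with $0<h\leq\max_ih_i$.
\end{lemma}

If two of the $\beta_s$ coincide, the closed walk splits into two shorter ones, one of which has odd length. A closed walk of one step gives $0$, which lies in $\LL$ by \cite{GPY}. We may therefore assume that the $\beta_s$ are distinct and, after a translation, non-negative. Suppose that none of the numbers $|\beta_{s+1}-\beta_s|$ lies in $\LL$.

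Put
\[
\alpha:=(\kappa/r)^{1/2},\qquad\Delta:=(r\kappa)^{1/2},\qquad\text{so that}\qquad\kappa\leq\Delta=r\alpha=\kappa/\alpha.
\]
Take $k$, $K=rk$ and $\Phi$ from Lemma \ref{weights}. Apply Lemma \ref{ER} with each $\beta_s$ repeated $k$ times, and let $\HH_s$ be the set of the $k$ indices corresponding to $\beta_s$. Define
\[
X_s:=\sum_{i\in\HH_s}P_i,\qquad V_s:=\sum_{i\in\HH_s}v_i,
\]
where $s$ is read modulo $r$.

Let $n\sim N$ with $n\equiv b\ (W)$. Suppose that $X_s$ and $X_{s+1}$ are positive and that all the other $X_u$ vanish. Then the last prime in the lower of the two blocks and the first prime in the upper one are consecutive. Their normalized gap is $|\beta_{s+1}-\beta_s|+o(1)$, which is impossible for large $N$. Hence
\[
X_sX_{s+1}\leq X_sX_{s+1}\sum_{u\neq s,s+1}X_u
\]
for all such $n$. By \eqref{triple} and Lemma \ref{weights}, it follows that $\av{X_sX_{s+1}\Phi^2}\ll r\alpha^3$ for large $N$. Summing \eqref{vv} over $i\in\HH_s$ and $j\in\HH_{s+1}$, we obtain
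\begin{equation}\label{edge}
\av{V_sV_{s+1}}\leq-(1-O(\Delta))\alpha^2.
\end{equation}
On the other hand, Lemma \ref{diag}, \eqref{vv} and \eqref{pair} give
\begin{equation}\label{vertex}
\av{V_s^2}\leq O(\kappa\alpha)+(1+O(\kappa))\alpha^2\leq(1+O(\Delta))\alpha^2.
\end{equation}

Write $\|X\|:=\av{X^2}^{1/2}$. By \eqref{edge} and \eqref{vertex} we have $\|V_s+V_{s+1}\|\ll\Delta^{1/2}\alpha$. Since $r$ is odd,
\[
2V_s=\sum_{j=0}^{r-1}(-1)^j(V_{s+j}+V_{s+j+1}),
\]
so $\|V_s\|\ll r\Delta^{1/2}\alpha$ for every $s$. Returning to \eqref{edge}, we find that
\[
1-O(\Delta)\leq\alpha^{-2}\|V_1\|\|V_2\|\ll r^2\Delta=(r^5\kappa)^{1/2}\leq c_0^{1/2}.
\]
This is a contradiction if $c_0$ is small enough. \qed

\section{A perturbation of the parity example}

From now on no hypothesis is assumed, and the parameters of Sections \ref{sievesec}--\ref{cyclesec} are released. We fix $\theta\in[1/2,1)$, which is no loss for Theorem \ref{model}. Implied constants may depend on $\theta$, $K$ and $A$. We write $E$ for $\exp(-c\sqrt L)$, where $c>0$ may depend on these parameters and may change from line to line.

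\begin{prop}\label{null}
There are $\kappa,\eta_0>0$, depending only on $\theta$, such that for all large $N$ there is a real function $\psi$ on the integers $m\sim N$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi(m)=0$ unless $P^-(m)\geq N^\kappa$.
\item[(b)] $\psi(m)=1$ for prime $m$, and $|\psi(m)|\leq1-\eta_0$ for composite $m$.
\item[(c)] For all $d\leq N^\theta$ we have $\sum_{m\sim N,\ d\mid m}\psi(m)\ll NE/d$.
\end{enumerate}
\end{prop}

The Liouville function restricted to $P^-(m)\geq N^\kappa$ does not quite satisfy (c). The next lemma corrects its values at the primes, by an amount which is small even compared with $2^{-1/\kappa}$. We work with finite signed measures on $[0,2]$. Convolutions are truncated to this interval, and exponentials are taken with respect to convolution.

\begin{lemma}\label{beta}
Let $a:=(1-\theta)/4$. For all small enough $\kappa>0$ there is a function $\beta$ of bounded variation on $[0,2]$ such that $\beta=0$ on $[0,\kappa)$,
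\[
|\beta(u)-1|\leq4\cdot8^{-1/\kappa}\qquad(\kappa\leq u\leq2),
\]
and the measure $\nu:=\exp(-\beta(u)\,du/u)$ is supported in $[0,a]$.
\end{lemma}

\begin{proof}
Let $\pi:=1_{u\geq\kappa}\,du/u$, and let $\rho$ be the Dickman function (see \cite[Chapter III.5]{Ten}). The inclusion--exclusion formula for $\rho$ says that $\exp(-\pi)$ gives the mass $\rho(u/\kappa)$ to $[0,u]$. Hence the restriction $\sigma$ of $\exp(-\pi)$ to $(a,2]$ has the density $-\rho(u/\kappa-1)/u$.

The measure $\exp(\pi)$ has total mass at most $2/\kappa$. Thus $\omega:=\exp(\pi)*\sigma$ vanishes on $[0,a]$, and it has a density of bounded variation which is bounded by
\[
e_0:=\frac2{a\kappa}\rho\Big(\frac a\kappa-1\Big).
\]
Since $\rho(x)\leq1/\Gamma(x+1)$, we have $e_0\leq8^{-1/\kappa}$ for small $\kappa$.

The sum $\varpi:=\sum_{j\geq1}\omega^{*j}/j$ is finite. Its density has bounded variation and is bounded by $\sum_je_0(2e_0)^{j-1}\leq2e_0$. We have $\exp(-\varpi)=\delta_0-\omega$, where $\delta_0$ is the unit mass at $0$. Therefore
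\[
\exp(-\pi-\varpi)=\exp(-\pi)-\sigma,
\]
which is supported in $[0,a]$. We define $\beta$ by $\beta(u)\,du/u=\pi+\varpi$.
\end{proof}

\emph{Proof of Proposition \ref{null}.}
Take $\kappa$ small with $1/\kappa$ an integer, and put $\eta_0:=2^{-1/\kappa-2}$. For $j=1,2$ let $\psi_j$ be completely multiplicative, with
\[
\psi_j(p)=-j\beta\Big(\frac{\log p}L\Big)\qquad(p\leq2N).
\]
For large $N$, any $m\leq2N$ in the support of $\psi_j$ has at most $1/\kappa$ prime factors. In particular $\psi_j(m)\ll1$.

By the Prime Number Theorem and partial summation,
\[
\sum_{p\leq X}\beta\Big(\frac{\log p}L\Big)=\int_{N^u\leq X}N^u\beta(u)\frac{du}u+O(XE)\qquad(X\leq2N).
\]
Note that the sum and the integral both vanish for $X<N^\kappa$. Let $N^{1-\theta}\leq x\leq2N$. We sort the integers $m\leq x$ by their number of prime factors, and apply this formula to one prime variable at a time. The remaining variables cost only a bounded factor, since $\sum_{N^\kappa\leq p\leq2N}1/p\ll1$. Terms with a repeated prime contribute $O(xN^{-\kappa})$. We obtain
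\[
\sum_{m\leq x}\psi_j(m)=\int_{N^u\leq x}N^u\,d\nu^{*j}(u)+O(xE)\ll N^{2a}+xE\ll xE.
\]
By complete multiplicativity, both $\psi_1$ and $\psi_2$ satisfy (c).

Now let $\psi_0:=-(1+2\eta_0)\psi_1+\eta_0\psi_2$. If $m=p_1\cdots p_k\sim N$ with all $p_i\geq N^\kappa$, then
\[
\psi_0(m)=(-1)^{k-1}\big(1+2\eta_0-2^k\eta_0\big)\prod_{i=1}^k\beta\Big(\frac{\log p_i}L\Big).
\]
For small $\kappa$, Lemma \ref{beta} shows that the product is within $\eta_0/2$ of $1$. The middle factor equals $1$ for $k=1$, and lies in $[0,1-2\eta_0]$ for $2\leq k\leq1/\kappa$.

Replace the values of $\psi_0$ at the primes $p\sim N$ by their average $c_N$, which is at least $1-\eta_0/2$. This changes none of the sums in (c). Dividing by $c_N$ gives a function $\psi$ which satisfies (a) and (c) and equals $1$ at primes. For composite $m$ we have
\[
|\psi(m)|\leq\frac{(1-2\eta_0)(1+\eta_0/2)}{1-\eta_0/2}\leq1-\eta_0,
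\]
which completes (b). \qed

\section{Proof of Theorem \ref{model}}

Let $\psi$ and $\eta_0$ be as in Proposition \ref{null}, and put
\[
\eta:=\frac{\eta_0}{2+\eta_0},\qquad\gamma:=\frac{1-\theta}{10},\qquad y:=N^\gamma.
\]

\subsection{The relabelling}
Let $\zeta$ be uniformly distributed in $[0,1)$. Writing $\{\cdot\}$ for the fractional part, define
\[
\xi(n):=\begin{cases}1+\eta_0,&\text{if }\big\{\zeta+\operatorname{li}(n)/(2t)\big\}<1/(2+\eta_0),\\-1,&\text{otherwise.}\end{cases}
\]
Then $\Ex\,\xi(n)=0$, and $1+\xi(n)\psi(m)\geq0$ by Proposition \ref{null}(b).

Conditionally on $\zeta$, we choose the $n^*$ independently. For $n\sim N$ with $N$ large, $n^*$ is drawn from the set $\{m\sim N:s(m)=s(n)\}$ with probabilities proportional to $1+\xi(n)\psi(m)$. For the finitely many remaining $n$ we set $n^*=n$.

If $\xi(n)=-1$ and $n$ is large, then $n^*$ cannot be prime. So if $n_1^*$ and $n_2^*$ are both prime, then $(\operatorname{li}(n_2)-\operatorname{li}(n_1))/(2t)$ is within $1/(2+\eta_0)$ of an integer. If $(n_2-n_1)/\log n_1$ tends to a finite limit $x$, then $\operatorname{li}(n_2)-\operatorname{li}(n_1)\to x$. Hence $x/t$ is within $2/(2+\eta_0)=1-\eta$ of an even integer. This proves (ii).

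\subsection{Two standard estimates}
Let $V:=\prod_{p\leq w}(1-1/p)$. Suppose that $P^+(q)\leq w$, that $(a,q)=1$, and that $J$ is an interval of length $X\geq qy$. The fundamental lemma of the sieve \cite[Chapter 6]{FI} gives
\begin{equation}\label{FL}
\#\{\ell\in J:\ \ell\equiv a\ (q),\ P^-(\ell)>w\}=(1+O(E))\frac{XV}{\phi(q)}.
\end{equation}
In particular, for $s\leq y$ with $P^+(s)\leq w$,
\[
Z_s:=\#\{m\sim N:s(m)=s\}=(1+O(E))NV/s.
\]

We also have, for any fixed $M,C,\alpha>0$,
\begin{equation}\label{rankin}
\sum_{\substack{\ell>N^\alpha\\P^+(\ell)\leq w}}\frac{\tau(\ell)^C}\ell\ll_{M,C,\alpha}\exp(-M\sqrt L).
\end{equation}
To see this, insert the factor $(\ell/N^\alpha)^\sigma$ with $\sigma=(M+1)/(\alpha\sqrt L)$. Since $p^\sigma\ll1$ for $p\leq w$, the resulting Euler product is $L^{O(1)}$.

\subsection{The sieve estimates}
We call a contribution to the sum in (i) negligible if it is $O(NE/W)$. Call $n\sim N$ with $n\equiv b\ (W)$ \emph{bad} if some $n+h_i$ exceeds $2N$, or if $\prod_is(n+h_i)>y$. Call the other such $n$ \emph{good}.

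We claim that for every fixed $C$
\begin{equation}\label{bad}
\sum_{n\ \mathrm{bad}}\ \prod_{i=1}^K\big(\tau(n+h_i)e^{\sqrt L}\big)^C\ll\frac{NE}W.
\end{equation}
There are at most $L^2$ bad $n$ of the first kind. For those of the second kind, some $n+h_i$ has a divisor $\ell\in(y^{1/K},wy^{1/K}]$ with $P^+(\ell)\leq w$, and $\ell$ is coprime to $W$. By \eqref{rankin}, their number is $O_M(NW^{-1}e^{-M\sqrt L})$ for every $M$. Now \eqref{bad} follows from H\"older's inequality and Shiu's bound.

The prime factors of $n^*/s(n)$ exceed $w$, so $\tau(n^*)\leq\tau(n)e^{\sqrt L}$ for large $N$. Thus \eqref{bad} shows that the contribution of the bad $n$ to $\mathcal S$ is negligible.

Let $n$ be good, and put $n_i:=n+h_i$ and $s_i:=s(n_i)$. The function $\psi$ is supported on $s(m)=1$, and its sum is $O(NE)$. Hence
\begin{equation}\label{prob1}
\Pb(n_i^*=m\mid\zeta)=1_{s(m)=s_i}(1+O(E))\frac{1+\xi(n_i)\psi(m)}{Z_{s_i}}.
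\end{equation}
For $d\leq N^\theta$ write $d=d'd''$ with $P^+(d')\leq w<P^-(d'')$. We have $N/(s_id'')\geq y$. Summing \eqref{prob1} over the multiples of $d$ by means of \eqref{FL} and Proposition \ref{null}(c), we get
\begin{equation}\label{prob2}
\Pb(d\text{ divides }n_i^*\mid\zeta)=(1+O(E))\frac{1_{d'\mid n_i}}{d''}.
\end{equation}

The main term of \eqref{prob2} does not depend on $\zeta$. We multiply \eqref{prob1} for $i=1$ by \eqref{prob2} for $i=2,\dots,K$, and average over $\zeta$. The factor $1+\xi(n_1)\psi(m)$ is non-negative and has mean $1$. Therefore the good $n$ contribute to $\Ex\,\mathcal S(m,\mathbf d)$ the amount
\begin{equation}\label{good}
\frac{1+O(E)}{Z_{s(m)}D''}\,\#\{n\text{ good}:\ s(n_1)=s(m),\ d_i'\mid n_i\ (2\leq i\leq K)\},
\end{equation}
where $D':=\prod_id_i'$ and $D'':=\prod_id_i''$. This vanishes outside the set
\[
\mathcal R:=\{(m,\mathbf d):\ s(m)\leq y,\ D'\leq y\}.
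\]

On $\mathcal R$ we put the bad $n$ back into the count in \eqref{good}, with $s(n_1)$ always denoting the part of $n_1$ composed of primes up to $w$. The error is negligible by \eqref{bad}. Indeed, for a given $n$ the sum over $m$ cancels the factor $1/Z_{s(m)}$, each $d_i'$ divides $n_i$, and the sums over the $d_i''$ give $L^{O(1)}$.

By \eqref{setting}, the integers $n_i$ are pairwise coprime and coprime to $W$. So the completed count is zero unless $s(m),W,d_2',\dots,d_K'$ are pairwise coprime. When they are, we are counting $n_1=s(m)\ell$, where $P^-(\ell)>w$ and $\ell$ lies in an interval of length $N/s(m)$ and in a reduced class modulo $WD'$. Since $4\gamma<1$, the estimate \eqref{FL} applies and shows that the count is $(1+O(E))Z_{s(m)}/\phi(WD')$.

Thus, up to a negligible error, $\Ex\,\mathcal S$ equals $(1+O(E))g_01_{\mathcal R}$, where
\[
g_0(m,\mathbf d):=\frac1{\phi(WD')D''}
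\]
if $s(m),W,d_2',\dots,d_K'$ are pairwise coprime, and $g_0(m,\mathbf d):=0$ otherwise.

It remains to compare $g_0$ with $g$. Both are $O(L/(Wd_2\cdots d_K))$. Summing this bound with the weights in (i) gives $NL^{O(1)}/W$, so the factor $1+O(E)$ may be dropped. The part of that sum outside $\mathcal R$ is negligible by \eqref{rankin}. The part in which two of $m,d_2,\dots,d_K$ share a prime $p>w$ is
\[
\ll\frac{NL^{O(1)}}W\sum_{p>w}\frac1{p^2},
\]
which is also negligible. In all the remaining cases we have
\[
g=g_0\frac{D''}{\phi(D'')}=g_0\big(1+O(L/w)\big).
\]
This proves (i). \qed

\end{document}
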